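\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uqglnd}{\overline{U}_q(\widehat{\mathfrak{gl}}_N)}
\newcommand{\Uqbp}{U_q(\mathfrak{b}^+)}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\simJ}{\sim_{\scriptscriptstyle J}}
\DeclareMathOperator{\tr}{tr}
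\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large\bf Bethe Ansatz for the Universal Weight Function\\[4pt]
via Cyclicity of the Trace}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Frappat, Khoroshkin, Pakuliak and Ragoucy proved that the universal weight
function of $\Uqglnd$ is an eigenvector of the transfer matrix when its
parameters obey the universal Bethe equations. We give a short proof which
treats all ranks at once. With respect to a product of shuffle type, the
$\LL$-operator applied to the weight functions is conjugate to a triangular
matrix, up to a twist by the Cartan currents. The Bethe equations make the
trace invariant under this twisted conjugation.
\end{abstract}

\section{Introduction}

The hierarchical Bethe ansatz \cite{KR} finds eigenvectors of the transfer
matrix in models with $\mathfrak{gl}_N$ symmetry by lowering the rank one
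step at a time. The current realization of the quantum affine algebra
\cite{D,DF} gives a construction of the same vectors without recursion: the
universal weight function of \cite{EKhP,KPT} is a projection of a product of
Drinfeld currents. Frappat, Khoroshkin, Pakuliak and Ragoucy \cite{FKPR}
established its eigenvector property inside the algebra itself
(Theorem~\ref{main} below). Our aim is a proof of their theorem which, like
the definition, involves no recursion in the rank.

We know three earlier routes to the eigenvector property. The proof in
\cite{FKPR} is an induction on $N$. It rests on a hierarchical identity for
weight functions \cite{KhP2}, on exchange relations for composed currents, and
on a cancellation of $q$-symmetrized rational functions. A second route
identifies the projections with the nested Bethe vectors \cite{KhP1,OPS} and
then appeals to the nested ansatz. The third is the zero modes method. It
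computes the action of every entry of the monodromy matrix, by induction from
a corner entry, and then sums the diagonal actions. See \cite{HLPRS} for the
rational case, \cite{LP2} for the trigonometric action formulas, and
\cite{LPR1,LPR2} for the recent treatment of all classical Yangians. Each
route computes the unwanted terms and then cancels them.

Here they are never computed. We order the product of the whole matrix
$\LL^+(t)$ with a product of currents in two ways and obtain
\begin{equation*}
G*X=Y*G^\psi .
\end{equation*}
In this relation $*$ is a sum over partitions of the Bethe parameters, $X$ is
the $\LL$-operator applied to the weight functions, and $Y$ is a triangular
matrix whose trace is the wanted term. The matrix $G$ has scalar entries, and
$G^\psi$ is $G$ multiplied by Cartan currents. The Bethe equations allow
$G^\psi$ to be carried around the trace, where it becomes $G$. Hence
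$\tr X=\tr Y$, which is the theorem. The explicit form of $G$ plays no role.

Several ingredients are borrowed. Calculating modulo the negative modes and
the negative Cartan currents is the method of \cite{FKPR}.
Lemma~\ref{left} is a qualitative form of a proposition which is proved there
case by case; we derive it from one matrix identity. The product $*$ is an
unsymmetrized Feigin--Odesskii shuffle product, and Lemma~\ref{right} is a
form of the usual map from currents to the shuffle algebra \cite{E}. Products
of this kind and their inverses were applied to Bethe vectors in \cite{KhP2}.
Bethe equations appear as a twisted commutativity condition in a shuffle
algebra in \cite{FJMM}, for quantum toroidal $\mathfrak{gl}_1$. We have not
met the conjugation relation or the trace argument in the literature.

Section~\ref{sect2} recalls the structure theory that we quote and states the
theorem. Section~\ref{sect3} contains two exchange lemmas, and
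Section~\ref{sect4} deduces the theorem from them.

\section{Algebraic structures and the main theorem}\label{sect2}

\subsection{$\LL$-operators and currents}

Our conventions are those of \cite{FKPR}. Fix $q\in\CC^\times$, not a root of
unity. With $\E_{ij}$ the matrix units in $\End(\CC^N)$, put
\begin{equation}\label{R}
\begin{split}
\RR(u,v)={}&\sum_{i}\E_{ii}\ot\E_{ii}
+\frac{u-v}{qu-q^{-1}v}\sum_{i\ne j}\E_{ii}\ot\E_{jj}\\
&+\frac{q-q^{-1}}{qu-q^{-1}v}\sum_{i<j}
\bigl(u\,\E_{ij}\ot\E_{ji}+v\,\E_{ji}\ot\E_{ij}\bigr),
\end{split}
\end{equation}
expanded in powers of $v/u$. The algebra $U=\Uqglnd$ is generated by the
modes of two $N\times N$ matrices
$\LL^\pm(z)=\sum_{m\ge0}\LL^\pm[\pm m]z^{\mp m}$. The matrix $\LL^+[0]$ is
upper triangular, $\LL^-[0]$ is lower triangular, and their diagonal entries
are made invertible. The relations are
\begin{equation}\label{RLL}
\RR(u,v)\,\LL^\mu_1(u)\,\LL^\nu_2(v)=\LL^\nu_2(v)\,\LL^\mu_1(u)\,\RR(u,v),
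\qquad(\mu,\nu)=(\pm,\pm),\ (+,-).
\end{equation}
No relation between $\LL^+_{ii}[0]$ and $\LL^-_{ii}[0]$ is imposed. The
generators coming from $\LL^\pm$ generate the standard Borel subalgebra
$U_q(\mathfrak b^\pm)$. The algebra $U$ is graded by the mode number, and its
counit is given by $\eps(\LL^\pm(z))=\one$.

Write the Gauss decomposition as
\begin{equation}\label{gauss}
\LL^\pm(z)=\bF^\pm(z)\,\bk^\pm(z)\,\bE^\pm(z),
\end{equation}
where $\bF^\pm$ is upper unitriangular, $\bE^\pm$ is lower unitriangular and
$\bk^\pm=\mathrm{diag}(k^\pm_1,\dots,k^\pm_N)$. The currents are
\begin{equation*}
F_i=(\bF^+-\bF^-)_{i,i+1},\qquad E_i=(\bE^+-\bE^-)_{i+1,i},\qquad
\psi^\pm_i=k^\pm_i\,(k^\pm_{i+1})^{-1},
\end{equation*}
with modes $F_i(z)=\sum_m F_i[m]z^{-m}$, and so on. We use the following
relations of \cite{DF}. All the $k^\pm_j$ commute with each other, and
\begin{gather}
\begin{aligned}
k^\pm_j(z)\,F_i(w)&=\kappa_{j,i}(z,w)\,F_i(w)\,k^\pm_j(z),\\
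E_i(w)\,k^\pm_j(z)&=\kappa_{j,i}(z,w)\,k^\pm_j(z)\,E_i(w),
\end{aligned}\label{kF}\\
[E_i[m],F_j(w)]=\delta_{ij}\,(q-q^{-1})\,w^m
\bigl(\psi^+_i(w)-\psi^-_i(w)\bigr).\label{EF}
\end{gather}
Here
\begin{equation*}
\kappa_{i,i}(z,w)=\frac{q^{-1}z-qw}{z-w},\qquad
\kappa_{i+1,i}(z,w)=\frac{qz-q^{-1}w}{z-w},
\end{equation*}
and $\kappa_{j,i}=1$ otherwise. These functions are expanded in $w/z$ for
$k^+_j$ and in $z/w$ for $k^-_j$, so every relation between modes is a finite
sum.

\subsection{Subalgebras and projections}

Let $U_f$, $U_e$ and $U_k^\pm$ be generated by the modes of the $F_i$, of the
$E_i$, and of the $(k_j^\pm)^{\pm1}$, respectively. Put
\begin{equation*}
U_f^\pm=U_f\cap U_q(\mathfrak b^\pm),\quad
U_e^\pm=U_e\cap U_q(\mathfrak b^\pm),\quad
U_F=U_fU_k^+,\quad U_F^+=U_f^+U_k^+ .
\end{equation*}
We quote three standard structural facts, none of which concerns the transfer
matrix. The first two are forms of the Poincar\'e--Birkhoff--Witt theorem
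\cite{FT,LP1,EKhP,KPT}.\footnote{These papers impose
$\LL^+_{ii}[0]\LL^-_{ii}[0]=1$. In $U$ these products are central. Dividing
the columns of $\LL^\pm$ by their square roots restores the relation and only
rescales the Gauss coordinates, so the statements carry over to $U$.}

\begin{itemize}
\item[(S1)] Multiplication $U_f\ot U_k^+\ot U_k^-\ot U_e\to U$ is bijective.
The modes of $k_1^\pm,\dots,k_N^\pm$ are algebraically independent.
\item[(S2)] The modes of the entries of $\bF^\pm$ generate $U_f^\pm$, and
those of $\bE^\pm$ generate $U_e^\pm$. One has $\Uqbp=U_F^+U_e^+$, and
multiplication $U_f^-\ot U_F^+\to U_F$ is bijective.
\end{itemize}

The projections of $U_F$ are then defined by
\begin{equation}\label{proj}
P^+(f_-f_+)=\eps(f_-)f_+,\qquad P^-(f_-f_+)=f_-\,\eps(f_+),\qquad
f_-\in U_f^-,\ f_+\in U_F^+ .
\end{equation}
The kernel of $P^+$ is the right ideal $(U_f^-\cap\ker\eps)\,U_F$. It contains
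all homogeneous elements of negative degree, since $U_F^+$ has none. The third
fact is the basic property of the projections \cite{EKhP}; it is recalled in
this form in \cite[Section~2.2]{KhP1}.

\begin{itemize}
\item[(S3)] Let $\Delta$ be the Drinfeld coproduct on $U_F$,
\begin{equation*}
\Delta F_i(z)=1\ot F_i(z)+F_i(z)\ot\psi_i^+(z),\qquad
\Delta k^+_j(z)=k^+_j(z)\ot k^+_j(z).
\end{equation*}
If $\Delta f=\sum f'\ot f''$, then $f=\sum P^-(f'')\,P^+(f')$.
\end{itemize}

\subsection{The universal weight function and Bethe equations}

Fix $n_1,\dots,n_{N-1}\ge0$ and put $n_0=n_N=0$. We rename the Bethe
parameters
\begin{equation*}
t^1_1,\dots,t^1_{n_1};\ \dots;\ t^{N-1}_1,\dots,t^{N-1}_{n_{N-1}}
\end{equation*}
as $t_1,\dots,t_n$, in this order, and write $\iota(s)=i$ if $t_s=t^i_j$. Let
$S=\{1,\dots,n\}$. For a subset $B=\{b_1<\dots<b_r\}$ of $S$ put
\begin{equation}\label{uwf}
\F_B=F_{\iota(b_r)}(t_{b_r})\cdots F_{\iota(b_1)}(t_{b_1}),\qquad
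\W_B=P^+(\F_B).
\end{equation}
The series $\W_S$ is the \emph{universal weight function}, and
$\T(t)=\tr\LL^+(t)$ is the \emph{transfer matrix}.

A series with coefficients in a vector space $V$ will be called
\emph{Laurent} if it lies in
$V((t_1^{-1}))\cdots((t_n^{-1}))[[t^{-1}]]$. Rational functions are expanded
accordingly, for $|t|\gg|t_n|\gg\dots\gg|t_1|$. The projection $P^+$ kills a
monomial as soon as one of its left factors has negative degree. Therefore
$P^+(f\F_B)$ is Laurent for every $f\in U_F$, and in particular so is $\W_B$.

Let $J$ be the left ideal of $\Uqbp$ generated by the modes of all the entries
of $\bE^+(t)-\one$, and let $\simJ$ denote equality modulo
$J$.\footnote{In \cite{FKPR} this ideal is also described as generated by the
$E_i[m]$ with $m>0$. For $N\ge3$ those elements miss the first mode of
$(\bE^+)_{3,1}$, which occurs in $\T(t)$. The description used here is the one
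that the theorem requires, already for $n=0$.}

\begin{theorem}[\cite{FKPR}]\label{main}
Put
\begin{equation}\label{tau}
\tau(t)=\sum_{i=1}^N k_i^+(t)
\prod_{j=1}^{n_{i-1}}\frac{q-q^{-1}t^{i-1}_j/t}{1-t^{i-1}_j/t}
\prod_{j=1}^{n_i}\frac{q^{-1}-q\,t^i_j/t}{1-t^i_j/t}\,.
\end{equation}
Then
\begin{equation}\label{eigen}
\T(t)\cdot\W_S-\W_S\cdot\tau(t)\simJ0
\end{equation}
provided that, for all $i=1,\dots,N-1$ and $j=1,\dots,n_i$,
\begin{equation}\label{BE}
\frac{k_i^+(t^i_j)}{k^+_{i+1}(t^i_j)}=
\prod_{m\ne j}^{n_i}\frac{q-q^{-1}t^i_m/t^i_j}{q^{-1}-q\,t^i_m/t^i_j}
\prod_{m=1}^{n_{i-1}}\frac{1-t^{i-1}_m/t^i_j}{q-q^{-1}t^{i-1}_m/t^i_j}
\prod_{m=1}^{n_{i+1}}\frac{q^{-1}-q\,t^{i+1}_m/t^i_j}{1-t^{i+1}_m/t^i_j}\,.
\end{equation}
\end{theorem}

Write the equation \eqref{BE} for the parameter $t_s$ as $\psi_s=\beta_s$,
where $\psi_s=\psi^+_{\iota(s)}(t_s)$. As in \cite{FKPR}, the theorem means
that every unwanted term has a Bethe equation as a right factor. That is,
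the left side of \eqref{eigen} equals $\sum_sQ_s\cdot(\psi_s-\beta_s)$ modulo
$J$, for some Laurent series $Q_s$ with coefficients in $U_F^+$. We shall
obtain an exact identity \eqref{offshell} of this form. It also justifies the
substitution of numerical Bethe roots.

\begin{corollary}\label{cor}
Let $v$ be a vector in a $\Uqbp$-module with $Jv=0$ and
$k_i^+(t)v=\lambda_i(t)v$. Suppose that the $\lambda_i$ and the $\W_Bv$ are
expansions of meromorphic functions, the latter with values in a
finite-dimensional subspace. Take a solution of \eqref{BE}, with $\lambda_i$
in place of $k_i^+$, at which all $t_s\ne0$, all $\W_Bv$ are regular, and
every factor in \eqref{BE} is finite and nonzero. Then
$\T(t)\,\W_Sv=\tau(t)|_{k^+=\lambda}\;\W_Sv$ at this solution.
\end{corollary}

The Bethe vector of \cite{FKPR} is $\W_Sv$ times a scalar independent of $t$,
so it obeys the same relation.

\section{Exchange relations}\label{sect3}

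\subsection{A product of families of series}

For distinct $a,b\in S$ put
\begin{equation}\label{gamma}
\gamma(b,a)=
\frac{\kappa_{\iota(b),\iota(a)}(t_b,t_a)}{\kappa_{\iota(b)+1,\iota(a)}(t_b,t_a)}
=\begin{cases}
\dfrac{q^{-1}t_b-qt_a}{qt_b-q^{-1}t_a},&\iota(b)=\iota(a),\\[3mm]
\dfrac{t_b-t_a}{q^{-1}t_b-qt_a},&\iota(b)=\iota(a)-1,\\[3mm]
\dfrac{qt_b-q^{-1}t_a}{t_b-t_a},&\iota(b)=\iota(a)+1,\\[3mm]
1,&\text{otherwise}.
\end{cases}
\end{equation}
By \eqref{kF}, moving $\psi_b$ to the right through $F_{\iota(a)}(t_a)$ with
$a<b$ produces the factor $\gamma(b,a)$. One reads off from \eqref{gamma} and
\eqref{BE} that
\begin{equation}\label{beta}
\gamma(a,b)\,\gamma(b,a)=1,\qquad \beta_s=\prod_{b\ne s}\gamma(b,s).
\end{equation}
We write $\psi_C=\prod_{s\in C}\psi_s$ and $\beta_C=\prod_{s\in C}\beta_s$.

A \emph{family} is a collection $X=(X_B)_{B\subset S}$, in which $X_B$ is a
series in $t^{-1}$ and the variables $t_b$, $b\in B$. Its coefficients may be
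scalars, elements of $U$, or matrices of these. Define
\begin{equation}\label{star}
(X*Y)_D=\sum_{A\sqcup B=D}\Phi(A,B)\,X_A\,Y_B,\qquad
\Phi(A,B)=\prod_{\substack{a\in A,\ b\in B\\ a<b}}\gamma(b,a).
\end{equation}
Since $\Phi$ is multiplicative in each argument, Laurent families form an
associative algebra with unit $(\delta_{B,\varnothing})_B$. A Laurent family
with $X_\varnothing=1$ is invertible, because it differs from the unit by a
nilpotent element. If $G$ has scalar entries, we put $G^\psi_C=G_C\,\psi_C$.
For two such families, $(G*H)^\psi=G^\psi*H^\psi$.

The leftmost factor of a $*$-product need not be Laurent. Indeed, $\Phi(A,B)$
is a power series in the $t_b^{-1}$ whose coefficients are polynomials in the
$t_a$. So everything that multiplies the leftmost factor $X_A$ is Laurent in
the variables outside $A$, with coefficients polynomial in the variables of
$A$. Each coefficient of the product is therefore a finite sum. Associativity
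persists, and linear maps may be applied term by term.

Expanding $\Delta\F_D$ and moving the Cartan currents to the right, we get
\begin{equation*}
\Delta\F_D=\sum_{A\sqcup B=D}\Phi(A,B)\;\F_B\ot\F_A\,\psi_B .
\end{equation*}
Since $P^-(\F_A\psi_B)=P^-(\F_A)$, property (S3) becomes
\begin{equation}\label{fact}
\F=P^-(\F)*\W .
\end{equation}

\subsection{An extension of the projection $P^+$}

Let $U_\psi\subset U_k^-$ be generated by the modes of the $\psi_i^-$,
\emph{without} inverses. By (S1) it is a polynomial algebra in these modes.
Denote the constant term of $h\in U_\psi$ by $h(0)$, and let $\mathfrak m$ be
the ideal of polynomials with $h(0)=0$. Relations \eqref{kF} and \eqref{EF}
show that
\begin{equation*}
\A=U_F\,U_\psi\,U_e
\end{equation*}
is a subalgebra of $U$, that $K=U_F\,\mathfrak m\,U_e$ is a two-sided ideal of
$\A$, and that conjugation by $k_i^-(z)$ maps $\A$ into $\A[[z]]$. By (S2),
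$\A$ contains $\Uqbp$. We also need a right ideal and a left ideal of $\A$:
\begin{equation*}
I=(U_f^-\cap\ker\eps)\,\A,\qquad \hat J=\A\,(U_e\cap\ker\eps).
\end{equation*}
By \eqref{kF}, $\hat J$ is stable under right multiplication by $U_k^+$.

Using (S1), define a linear map $\Pi:\A\to U_F^+$ by
\begin{equation*}
\Pi(f\,h\,e)=P^+(f)\,h(0)\,\eps(e),\qquad f\in U_F,\ h\in U_\psi,\ e\in U_e .
\end{equation*}
It extends $P^+$ and vanishes on $I$, $\hat J$ and $K$. Since
$\Uqbp=U_F^+U_e^+$,
\begin{equation}\label{PiJ}
\Pi(y)\simJ y,\qquad \eps(\Pi(y))=\eps(y)\qquad\text{for } y\in\Uqbp .
\end{equation}

\subsection{The exchange of $\LL^+(t)$ with $U_f^-$}

\begin{lemma}\label{left}
For every $x\in U_f^-$ there is a matrix
$\rho(x)\in\End(\CC^N)[[t^{-1}]]$ such that
\begin{equation*}
\LL^+(t)\,x\equiv\rho(x)\,\LL^+(t)\pmod{I+K}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $I+K$ is a right ideal, the elements $x$ with this property form a
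subalgebra. By (S2) it is enough to treat the modes of $\bF^-(z)$.

Abbreviate $\RR=\RR(t,z)$ and $\LL_1=\LL^+_1(t)$, and let
$\LL_2^-(z)=\bF_2\bk_2\bE_2$ be the decomposition \eqref{gauss}. Relation
\eqref{RLL} can be rewritten as
\begin{equation}\label{key}
\bF_2^{-1}\,\RR\,\LL_1\,\bF_2=
\bk_2\,\bigl(\bE_2\,\LL_1\,\RR\,\bE_2^{-1}\bigr)\,\bk_2^{-1}.
\end{equation}
Both sides are power series in $t^{-1}$ and $z$. We view them as $N\times N$
block matrices with respect to the second tensor factor.

The blocks $M_{ij}$ of the matrix in brackets have coefficients in $\A$. For
$i<j$, the $(i,j)$ block of the right side of \eqref{key} is
\begin{equation*}
k_i^-(z)\,M_{ij}\,k_j^-(z)^{-1}=
\bigl(k_i^-(z)\,M_{ij}\,k_i^-(z)^{-1}\bigr)\,\psi_i^-(z)\cdots\psi^-_{j-1}(z),
\end{equation*}
so its coefficients lie in $K$. On the left side the factor $\bF_2^{-1}$ can
be dropped modulo $I$. Thus $\RR\,\LL_1\bF_2$ is block lower triangular modulo
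$I+K$.

By \eqref{R}, the matrix $\RR(t,0)$ is block lower triangular with invertible
diagonal blocks. Gaussian elimination over $\End(\CC^N)[[z/t]]$ therefore
gives $\RR=\RR_\downarrow\RR_\uparrow$, with $\RR_\downarrow$ invertible and
block lower triangular, and $\RR_\uparrow$ block upper unitriangular. It
follows that $\RR_\uparrow\LL_1\bF_2$ is block lower triangular modulo $I+K$.
But this matrix is block upper triangular, and all its diagonal blocks equal
$\LL^+(t)$. Hence $\RR_\uparrow\LL_1\bF_2\equiv\LL_1$, that is,
\begin{equation*}
\LL^+(t)\,\bigl(\bF^-(z)\bigr)_{ij}\equiv
\bigl(\RR_\uparrow^{-1}\bigr)_{ij}\,\LL^+(t)\pmod{I+K}.
\end{equation*}
It remains to compare the coefficients of the powers of $z$.
\end{proof}

\subsection{The exchange of $U_e$ with products of currents}

\begin{lemma}\label{right}
For every $e\in U_e$ there is a scalar family $\langle e\rangle$ such that
\begin{equation*}
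e\,\F\equiv\F*\langle e\rangle^\psi\pmod{\hat J+K}.
\end{equation*}
Each $\langle e\rangle_C$ is a polynomial in the $t_c^{\pm1}$ and the
$\gamma(c,c')$ with $c,c'\in C$.
\end{lemma}

\begin{proof}
For $e=1$ take the unit family. For $e=E_i[m]$, move $e$ to the right through
$\F_D$ by means of \eqref{EF}. Modulo $\hat J+K$, each $c\in D$ with
$\iota(c)=i$ gives one term, in which $F_i(t_c)$ is replaced by
$(q-q^{-1})\,t_c^m\,\psi_c$. Moving $\psi_c$ to the right end produces the
factor $\Phi(D\setminus\{c\},\{c\})$. So we take
\begin{equation}\label{Em}
\langle E_i[m]\rangle_{\{c\}}=\delta_{i,\iota(c)}\,(q-q^{-1})\,t_c^m,\qquad
\langle E_i[m]\rangle_C=0\quad\text{if }|C|\ne1 .
\end{equation}
Finally, $\hat J+K$ is a left ideal which is stable under right multiplication
by $U_k^+$. If the claim holds for $e$ and $e'$, then
\begin{equation*}
e'e\,\F\equiv(e'\F)*\langle e\rangle^\psi\equiv
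\F*\langle e'\rangle^\psi*\langle e\rangle^\psi=
\F*\bigl(\langle e'\rangle*\langle e\rangle\bigr)^\psi,
\end{equation*}
so it holds for $e'e$.
\end{proof}

\section{Ordering of the $\LL$-operator and the currents}\label{sect4}

\subsection{Conjugation to a triangular matrix}

Consider two Laurent families of $N\times N$ matrices over $U_F^+$:
\begin{equation*}
X_B=\Pi\bigl(\LL^+(t)\,\W_B\bigr),\qquad
Y_B=P^+\bigl(\bF^+(t)\,\bk^+(t)\,\F_B\bigr).
\end{equation*}
The matrix $\bF^+\bk^+$ is upper triangular with diagonal entries $k_i^+$.
Hence \eqref{PiJ} and \eqref{kF} give
\begin{equation}\label{traces}
\tr X_S\simJ\T(t)\,\W_S,\qquad
\tr Y_S=\sum_{i=1}^NP^+\bigl(k_i^+(t)\,\F_S\bigr)=\W_S\,\tau(t).
\end{equation}

\begin{proposition}\label{conj}
There is a Laurent family $G$ of matrices with scalar entries such that
$G_\varnothing=\one$ and
\begin{equation}\label{GX}
G*X=Y*G^\psi .
\end{equation}
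In the entries of $G_C$, the coefficient of each power of $t$ is a polynomial
in the $t_c^{\pm1}$ and the $\gamma(c,c')$.
\end{proposition}

\begin{proof}
We compute the family $\Theta_B=\Pi(\LL^+(t)\,\F_B)$ in two ways. First
substitute \eqref{fact}, and apply Lemma~\ref{left} to the coefficients of
$P^-(\F_A)$. Since $\Pi$ vanishes on the right ideal $I+K$,
\begin{equation*}
\Theta=G'*X,\qquad G'_A=\rho\bigl(P^-(\F_A)\bigr).
\end{equation*}
Next substitute \eqref{gauss}, and apply Lemma~\ref{right} to the coefficients
of $\bE^+(t)$. Since $\Pi$ vanishes on the left ideal $\hat J+K$, and $P^+$
commutes with right multiplication by $U_k^+$,
\begin{equation*}
\Theta=Y*G^\psi,\qquad G=\langle\bE^+(t)\rangle .
\end{equation*}
Now apply the counit to both expressions. We have
$\eps(X_B)=\eps(Y_B)=\delta_{B,\varnothing}\one$ and $\eps(\psi_C)=1$.
Therefore $G'=\eps(\Theta)=G$, which proves \eqref{GX}. Moreover
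$G_\varnothing=\eps(\Pi(\LL^+(t)))=\one$, and the last assertion is part of
Lemma~\ref{right}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Put $Z=G^{-1}*Y$. By \eqref{GX},
\begin{equation}\label{XY}
X=Z*G^\psi,\qquad Y=G*Z .
\end{equation}
Taking traces of the components indexed by $S$, we get
\begin{align*}
\tr X_S&=\sum_{C\sqcup D=S}\Phi(D,C)\,\tr(Z_DG_C)\,\psi_C,\\
\tr Y_S&=\sum_{C\sqcup D=S}\Phi(C,D)\,\tr(G_CZ_D).
\end{align*}
The entries of $G_C$ are scalars, so $\tr(G_CZ_D)=\tr(Z_DG_C)$. By
\eqref{beta},
\begin{equation*}
\frac{\Phi(C,D)}{\Phi(D,C)}=\prod_{c\in C,\ d\in D}\gamma(d,c)=\beta_C,
\end{equation*}
because the factors $\gamma(c',c)$ of $\beta_C$ with $c,c'\in C$ cancel in
pairs. Subtracting the two traces and using \eqref{traces}, we obtain
\begin{equation}\label{offshell}
\T(t)\,\W_S-\W_S\,\tau(t)\ \simJ
\sum_{C\sqcup D=S}\Phi(D,C)\,\tr(Z_DG_C)\,\bigl(\psi_C-\beta_C\bigr).
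\end{equation}
This holds for free Bethe parameters. Since
\begin{equation*}
\psi_C-\beta_C=\sum_{s\in C}\ \Bigl(\prod_{c\in C,\ c<s}\psi_c\Bigr)
\Bigl(\prod_{c\in C,\ c>s}\beta_c\Bigr)\,(\psi_s-\beta_s),
\end{equation*}
the right side of \eqref{offshell} has the form
$\sum_sQ_s\cdot(\psi_s-\beta_s)$, and it vanishes under the Bethe equations.
Theorem~\ref{main} is proved.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{XY} and \eqref{PiJ}, we have $Z=X*(G^\psi)^{-1}$ and
$X_Bv=\LL^+(t)\W_Bv$. Apply \eqref{offshell} to $v$ and take the coefficient
of a power of $t$. The result is a finite linear relation among the vectors
$\W_Sv$ and $\LL^+_{ij}[m]\W_Bv$. By Proposition~\ref{conj}, its coefficients
are polynomials in the $t_s^{\pm1}$, the $\gamma(a,b)$ and the ratios
$\lambda_{\iota(s)}(t_s)/\lambda_{\iota(s)+1}(t_s)$. It is thus an identity of
meromorphic functions in which every factor is regular at the given solution.
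At that point all the factors $\psi_C-\beta_C$ vanish.
\end{proof}

\begin{example}
Let $N=2$. Then $\bE^+(t)=\one+\E_{21}\sum_{m>0}E_1[m]\,t^{-m}$, and
\eqref{Em} gives
\begin{equation*}
G_{\{s\}}=\frac{(q-q^{-1})\,t_s}{t-t_s}\,\E_{21},\qquad
G_C=0\quad\text{for }|C|>1 .
\end{equation*}
The matrices $Z_D$ and $X_D$ have the same second column, so the right side of
\eqref{offshell} equals
\begin{equation*}
\sum_{s=1}^n\frac{(q-q^{-1})\,t_s}{t-t_s}\,\prod_{b<s}\gamma(s,b)\;
\LL^+_{12}(t)\,\W_{S\setminus\{s\}}\,(\psi_s-\beta_s).
\end{equation*}
These are the familiar unwanted terms of the algebraic Bethe ansatz.
\end{example}

\end{document}
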